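\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\me}{\mathsf{e}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
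\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Group actions on multitrees and cube complexes]{Group actions on multitrees and cube complexes:\\ boundary $K$-theory without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Spielberg, Thomas and Wu found a six-term exact sequence for the $K$-theory of $C_0(\partial E)\rtimes_r G$, where $E$ is a multitree and $G$ is a countable group acting amenably on $E^0\cup\partial E$. We remove their hypotheses and extend the sequence to all dimensions. It comes from an exact triangle in $KK^G$, for any second countable locally compact group acting on any multitree, and more generally on a poset whose intervals are finite distributive lattices and which is locally finitely aligned. The boundary is formed by deleting regular vertices. We show that regularity is unnecessary for locally finite, finitely aligned posets, but cannot be omitted in general. We also obtain a six-term sequence for the Roller boundary of a locally finite CAT(0) cube complex.
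\end{abstract}

\maketitle

\section{Introduction}

Many $C^*$-algebras arise, up to Morita equivalence, from a group acting on the boundary of a tree. Brownlowe, Spielberg, Thomas and Wu \cite{BSTW} treated directed and undirected trees together by working with \emph{multitrees}: directed graphs in which no two distinct paths have the same range and source. Their main theorem \cite[Theorem~4.8]{BSTW} places $K_*(C_0(\partial E)\rtimes_rG)$ in a six-term exact sequence with the $K$-theory of the vertex stabilisers. It assumes that $G$ is countable and discrete, that $E$ is row-finite and finitely aligned with no sources, and that $G\curvearrowright E^0\cup\partial E$ is amenable. The last assumption forces every stabiliser to be amenable. It supplies the Baum--Connes conjecture, and it makes a sequence of reduced crossed products exact. For general actions both properties can fail \cite{HLS}.

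In this paper we show that none of these assumptions is needed, and that the sequence is not confined to dimension one. A multitree is a poset whose intervals are finite chains. We allow the intervals to be finite distributive lattices, and call the resulting posets \emph{cubical} (Definition~\ref{def:cubical}). They include all multitrees, and all CAT(0) cube complexes with oriented hyperplanes, even infinite-dimensional ones. Let $P$ be such a poset and $U$ a set of regular vertices. We associate to them a $C^*$-algebra $\OO_U$. When $P$ is finitely aligned, $\OO_U$ is equivariantly Morita equivalent to $C_0(\partial_UP)$ for a boundary $\partial_UP$ generalising $\partial E$.

Our main result, Theorem~\ref{thm:main}, applies to any second countable locally compact group $G$ acting on $P$ and preserving $U$. It gives an exact triangle in $KK^G$ with terms $c_0(U)$, $c_0(P)$ and $\OO_U$. Hence, for every separable $G$-$C^*$-algebra $A$, and for both the reduced and the full crossed product, there is an exact sequence
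\begin{equation}\label{eq:six}
\begin{tikzcd}[column sep=small]
\displaystyle\bigoplus_{[v]\in G\backslash U}K_0(A\rtimes G_v)\ar[r,"\mu"]&
\displaystyle\bigoplus_{[v]\in G\backslash P}K_0(A\rtimes G_v)\ar[r]&
K_0((A\otimes\OO_U)\rtimes G)\ar[d]\\
K_1((A\otimes\OO_U)\rtimes G)\ar[u]&
\displaystyle\bigoplus_{[v]\in G\backslash P}K_1(A\rtimes G_v)\ar[l]&
\displaystyle\bigoplus_{[v]\in G\backslash U}K_1(A\rtimes G_v).\ar[l,"\mu"']
\end{tikzcd}
\end{equation}
Here $\mu=\sum_{[C]}(-1)^{\dim C}\theta_C$ is an explicit alternating sum over orbits of cubes. For a multitree it is the map $\id-\sum_{[e]}\theta_e$ of \cite{BSTW}.

A vertex is \emph{regular} if only finitely many edges lead upwards from it, and each edge arriving from below can be continued upwards without turning around a square. This is the higher-dimensional form of being a regular vertex of a graph. One would like to require only the finiteness condition, and we determine to a large extent when this is possible. It is always possible for full crossed products, and for exact groups. It is possible for all groups when $P$ is locally finite and finitely aligned. In general it is impossible: Theorem~\ref{thm:counter} gives an example in which the reduced sequence is not exact.

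The motivating application in \cite{BSTW} is to undirected trees. We extend this to all dimensions too. Theorem~\ref{thm:roller} gives a six-term sequence for any action, without hyperplane inversions, on the Roller boundary of a locally finite CAT(0) cube complex.

Parts of the one-dimensional case are accessible by earlier methods. For discrete groups and full crossed products, the sequence is due to Mundey and Rennie \cite{MR} for undirected trees, and for multitrees it can be read off from the work of Miller and Steinberg on self-similar groupoids \cite{MS}. A reduced sequence for multitrees can be assembled from Katsura's exact sequence \cite{Katsura} and the reduced Hao--Ng isomorphism \cite{Katsoulis,DT,MuS}. In dimension one our contribution is therefore a direct proof and the triangle in $KK^G$. Those arguments use a Cuntz--Pimsner model. Such models can be iterated for higher-rank graphs \cite{Fletcher}, but we know of none for a general cubical poset. In higher dimensions the closest work is the method of Cuntz, Echterhoff and Li \cite{CEL}, whose most general form is due to Li and Miller \cite{LM}. It covers more posets than ours, but assumes both the Baum--Connes conjecture and exactness. Gysin sequences for proper actions and other compactifications appear in \cite{EM}.

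Our proofs borrow several ideas. The homotopy in Section~\ref{sec:toeplitz} and the dilation in Section~\ref{subsec:split} extend constructions of Pimsner \cite{Pim97}. The operator $D$ is of the Julg--Valette type studied in \cite{JV,BGH}, and its weights resemble those used for wreath products in \cite[Section~15.3]{BO}. Stabilising by $L^2(G)$ to gain equivariance is a device of the kind used in \cite{Thomsen}. The counterexample uses the ghost projections of \cite{HLS}.

Section~\ref{sec:prelim} introduces cubical posets and their algebras. In Section~\ref{sec:toeplitz} we identify the Toeplitz algebra in $KK^G$. Section~\ref{sec:main} contains the main theorem, Section~\ref{sec:roller} treats undirected complexes, and Section~\ref{sec:counter} gives the counterexample.

\section{Preliminaries on group actions on posets}\label{sec:prelim}

\subsection{Equivariant $KK$-theory}\label{subsec:KK}

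Throughout, $G$ is a second countable locally compact group and $A$ is a separable $G$-$C^*$-algebra. Actions on countable sets are continuous, so have open stabilisers. The symbol $\rtimes$ denotes either the full or the reduced crossed product, with one choice used throughout a statement.

We work in the triangulated category $KK^G$ of \cite{MN}, and write Kasparov products as compositions. An extension $I\to B\to Q$ is \emph{admissible} if the canonical inclusion of $I$ in the mapping cone of $B\to Q$ is invertible in $KK^G$. It then gives an exact triangle, and so a six-term sequence for the functor $K_*((A\otimes-)\rtimes G)$. An extension with an equivariant completely positive contractive section is admissible. Admissibility is preserved by equivariant Morita equivalence of extensions.

Let $I,I'$ be countable $G$-sets. A \emph{span} from $I$ to $I'$ consists of a countable $G$-set $Y$, equivariant maps $r\colon Y\to I$ and $s\colon Y\to I'$ with $r$ finite-to-one, and an equivariant family of one-dimensional graded Hilbert spaces $(L_y)_{y\in Y}$. Let $c_0(I)$ act through $r$ on the Hilbert $c_0(I')$-module $\bigoplus_yL_y\otimes\C\delta_{s(y)}$. This action is by compact operators, so we obtain a class in $KK^G(c_0(I),c_0(I'))$.

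By Green's imprimitivity theorem, the corner embeddings identify $\bigoplus_{[i]}K_*(A\rtimes G_i)$ with $K_*(C_0(I,A)\rtimes G)$. Under this identification the span induces
\begin{equation}\label{eq:span}
\sum_{[y]\in G\backslash Y}(-1)^{\deg L_y}\theta_y,\qquad
\theta_y=\ind_{G_y}^{G_{s(y)}}\circ(L_y)_*\circ\res^{G_{r(y)}}_{G_y}.
\end{equation}
Here $\res$ is induced by left multiplication on $A\rtimes G_{r(y)}$, viewed as a finitely generated free right module over $A\rtimes G_y$. The map $(L_y)_*$ is induced by the automorphism of $A\rtimes G_y$ dual to the character $L_y$, and $\ind$ by the inclusion of an open subgroup. To see \eqref{eq:span}, factor the span into the pullback along $r$, the twist by $L$, and the pushforward along $s$. These give the three factors of $\theta_y$.

For a finite set $F$, let $\Lambda_F$ be the exterior algebra of $\C^F$, graded by parity, and let $\det F$ be its top-degree line. For $a\in\mathbb R^F$, let $c(a)$ be exterior multiplication by $a$ plus its adjoint. Then $c(a)c(b)+c(b)c(a)=2\langle a,b\rangle$. If $F\ne\emptyset$, then $c_F:=c(|F|^{-1/2}1_F)$ is an odd self-adjoint unitary that commutes with permutations of $F$.

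\begin{lemma}\label{lem:koszul}
Let $\BB$ be a separable $G$-$C^*$-algebra and $I$ a countable $G$-set. Suppose we are given, equivariantly in $i\in I$, a projection $f_i\in\BB$ and a finite family $(f_{i,n})_{n\in N_i}$ of commuting subprojections of $f_i$. Then
\[
\bigoplus_i\Big(f_i\prod_{n\in N_i}(1-f_{i,n})\Big)\BB
\quad\text{and}\quad
\bigoplus_i\bigoplus_{Y\subseteq N_i}\det Y\otimes\Big(f_i\prod_{n\in Y}f_{i,n}\Big)\BB
\]
define the same class in $KK^G(c_0(I),\BB)$.
\end{lemma}

\begin{proof}
For $F\subseteq N_i$ put $m_{i,F}=f_i\prod_{n\in F}f_{i,n}\prod_{n\notin F}(1-f_{i,n})$. Since $f_i\prod_{n\in Y}f_{i,n}=\sum_{F\supseteq Y}m_{i,F}$, the second module is $\bigoplus_{i,F}\Lambda_F\otimes m_{i,F}\BB$. The terms with $F=\emptyset$ form the first module. As $c_0(I)$ acts by compact operators, we may equip the remaining terms with the operator $\bigoplus c_F$. This makes them a degenerate cycle.
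\end{proof}

\subsection{Cubical posets}

For elements of a poset $P$, which we call \emph{vertices}, write $\up v=\{w:w\ge v\}$, $\dn v=\{u:u\le v\}$ and $[v,w]=\up v\cap\dn w$. Write $u\vee u'$ for the set of minimal common upper bounds of $u$ and $u'$.

\begin{defin}\label{def:cubical}
A countable poset $P$ is \emph{cubical} if
\begin{enumerate}[(1)]
\item $[v,w]$ is a finite distributive lattice whenever $v\le w$; and
\item $u\vee u'$ is finite whenever $u$ and $u'$ have a common lower bound.
\end{enumerate}
\end{defin}

If $u,u'\ge v$, then each common upper bound $w$ of $u,u'$ lies above exactly one member of $u\vee u'$, namely their join in $[v,w]$. Thus
\begin{equation}\label{eq:align}
\up u\cap\up u'=\bigsqcup_{z\in u\vee u'}\up z.
\end{equation}
By induction, the upper bounds in $\up v$ of a finite set $F\subseteq\up v$ form a finite disjoint union of sets $\up z$. We write $\bigvee_vF$ for the set of these $z$, so that $\bigvee_v\emptyset=\{v\}$. We call $P$ \emph{finitely aligned} if \eqref{eq:align} holds, with a finite union, for all $u,u'\in P$.

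Let $\ell(v,w)$ be the length of $[v,w]$. A \emph{cube} is a Boolean interval $C=[v,w]$. It has range $r(C)=v$, source $s(C)=w$ and dimension $\ell(v,w)$. We write $\det C$ for the determinant line of its set of atoms. An \emph{edge} is a cube of dimension one.

\begin{defin}
A \emph{straight continuation} of an edge $e$ is an edge $f$ such that $r(f)=s(e)$ and $[r(e),s(f)]$ is a chain. A vertex $w$ is \emph{row-finite} if it is the range of only finitely many edges. It is \emph{regular} if, in addition, every edge with source $w$ has a straight continuation.
\end{defin}

\begin{eg}\label{eg:cubical}
(1) Let $E$ be any countable multitree. As in \cite{BSTW}, put $v\le w$ if there is a path with range $v$ and source $w$. Intervals are finite chains, so two vertices with both a common lower bound and a common upper bound are comparable. Hence $E^0$ is cubical. Its edges are those of $E$, and it has no higher cubes. Every vertex in $E^0_{\rm reg}=\{w:0<|r^{-1}(w)|<\infty\}$ is regular. Our notion of finite alignment agrees with that of \cite{BSTW}; compare \cite[Proposition~4.4]{BSTW}.

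(2) Let $X$ be a countable CAT(0) cube complex (see \cite{Sageev}), and choose a half-space $h^+$ for every hyperplane $h$. Order the vertices by inclusion of the sets $\{h:v\in h^+\}$. The median of $u,u'$ and a common upper bound corresponds to the union of their sets. The median with a common lower bound corresponds to the intersection. Hence $X^0$ is cubical and finitely aligned, and its cubes are those of $X$.

(3) A countable family of non-empty finite sets that is closed under taking non-empty subsets is cubical and finitely aligned under inclusion.
\end{eg}

From now on $P$ is a cubical poset on which $G$ acts by order automorphisms.

\subsection{Boundaries and their $C^*$-algebras}\label{subsec:algebras}

Let $\Omega$ be the set of non-empty subsets of $P$ that are downward closed and upward directed. We identify $w\in P$ with $\dn w\in\Omega$, and put $Z(v)=\{x\in\Omega:v\in x\}$. By directedness, \eqref{eq:align} implies $Z(u)\cap Z(u')=\bigsqcup_{z\in u\vee u'}Z(z)$.

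Let $\me_{uv}$ be the matrix units of $\KK(\ell^2P)$. For $u,v\le w$ define
\[
t(u,v;w)=\me_{uv}\otimes1_{Z(w)}\in\KK(\ell^2P)\otimes\ell^\infty(\Omega).
\]
These elements satisfy
\begin{equation}\label{eq:mult}
t(u,v;w)\,t(v',u';w')=\delta_{v,v'}\sum_{z\in w\vee w'}t(u,u';z),
\end{equation}
so their closed span is a $G$-$C^*$-algebra $\TT$, the \emph{Toeplitz algebra} of $P$. Put $t_{vw}=t(v,w;w)$ and $q_v=t_{vv}$. Then $t(u,v;w)=t_{uw}t_{vw}^*$, and the finite sums of the $q_v$ form an approximate identity. Evaluation at $x\in\Omega$ is a representation $\rho_x$ of $\TT$ on $\ell^2(x)$, and these representations are jointly faithful.

\begin{lemma}\label{lem:universal}
Let $(T_{vw})_{v\le w}$ be elements of a $C^*$-algebra such that the $T_{vv}$ are mutually orthogonal projections and
\[
T_{uv}T_{vw}=T_{uw},\qquad T_{vw}^*T_{vw}=T_{ww},\qquad
T_{vw}T_{vw}^*T_{vw'}T_{vw'}^*=\sum_{z\in w\vee w'}T_{vz}T_{vz}^*.
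\]
Then $t_{vw}\mapsto T_{vw}$ extends to a homomorphism on $\TT$.
\end{lemma}

\begin{proof}
The relations give $T_{vw}^*T_{vw'}=\sum_{z\in w\vee w'}T_{wz}T_{w'z}^*$, so the elements $T_{uw}T_{vw}^*$ satisfy \eqref{eq:mult}. The $t(u,v;w)$ are linearly independent, as one sees by evaluating a relation at a minimal $w$ occurring in it. We therefore have a $*$-homomorphism on their span. Any finite subset of the span generates a finite-dimensional $*$-algebra, so this homomorphism is contractive.
\end{proof}

The same argument shows that $\TT$ is AF. If $w$ is row-finite, then $1_{\{w\}}=1_{Z(w)}\prod_{r(e)=w}(1-1_{Z(s(e))})$, and so $\me_{uv}\otimes1_{\{w\}}\in\TT$ for $u,v\le w$. For a $G$-invariant set $U$ of row-finite vertices, these elements, with $w\in U$, densely span an ideal
\[
\II_U=\bigoplus_{w\in U}\KK(\ell^2(\dn w)).
\]
We define $\OO_U=\TT/\II_U$ and $\partial_UP=\Omega\setminus U$.

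Suppose that $P$ is finitely aligned. Then $\Omega\cup\{\emptyset\}$ is closed in $\{0,1\}^P$, so $\Omega$ is locally compact and Hausdorff. The sets $Z(v)$ are compact and open, and row-finite vertices are isolated. By the Stone--Weierstrass theorem, the functions $1_{Z(w)}$ with $w\ge u,v$ densely span $C(Z(u)\cap Z(v))$. Hence $\TT$ is the algebra of compact operators on the full Hilbert $C_0(\Omega)$-module $\bigoplus_vC(Z(v))$. This module is an equivariant Morita equivalence between the extensions
\begin{equation}\label{eq:ext}
\II_U\to\TT\to\OO_U\qquad\text{and}\qquad c_0(U)\to C_0(\Omega)\to C_0(\partial_UP).
\end{equation}

For a multitree $E$ and $U=E^0_{\rm reg}$, Lemma~\ref{lem:universal} shows that $\TT$ is the Toeplitz--Cuntz--Krieger algebra of $E$, and so $\OO_U=C^*(E)$. The points of $\Omega\setminus E^0$ are the shift-tail classes of infinite paths. So under the hypotheses of \cite{BSTW}, $\partial_UP$ is their space $\partial E$.

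\subsection{Join-irreducibles and weights}\label{subsec:weights}

Let $J(v)$ be the set of $p>v$ for which $[v,p]$ has exactly one coatom. For $x\in Z(v)$ put $J(v,x)=J(v)\cap x$. If $w\ge v$, then $J(v,w)$ is the set of join-irreducibles of $[v,w]$. Birkhoff's theorem says that $u\mapsto J(v,u)$ is an isomorphism of $[v,w]$ onto the lattice of down-sets of $J(v,w)$. This has the following consequences.

\begin{enumerate}[(J1)]
\item If $u,u'\ge v$ and $z\in u\vee u'$, then $J(v,z)=J(v,u)\cup J(v,u')$.
\item If $e$ is an edge with $r(e)\ge v$, then $J(v,s(e))\setminus J(v,r(e))$ has a single element, which we call $p_v(e)$. The map $p_v$ is a bijection from $\{e:r(e)\ge v,\ s(e)=w\}$ onto the set $M(v,w)$ of maximal elements of $J(v,w)$. If $f$ is a straight continuation of $e$, then $p_v(e)<p_v(f)$.
\item For $v\le v'$ there is a finite-to-one map $\kappa=\kappa_{vv'}\colon J(v')\to J(v)$ with the following properties. For each $x\in Z(v')$ it is injective on $J(v',x)$, and
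\[
J(v,x)=J(v,v')\sqcup\kappa(J(v',x)).
\]
Moreover $p'\in v'\vee\kappa(p')$, $\kappa\circ p_{v'}=p_v$, and $\kappa_{uv}\kappa_{vw}=\kappa_{uw}$.
\end{enumerate}

To see (J3), put $\kappa(p')=p_v(e)$, where $e$ is the edge from the coatom of $[v',p']$ to $p'$. For $w\ge v'$, Birkhoff's isomorphism identifies $[v',w]$ with the down-sets of $J(v,w)$ that contain $J(v,v')$. The join-irreducibles of this lattice are the down-sets generated by $J(v,v')$ and one further element $p$, and $\kappa$ sends such a down-set to $p$. This gives the assertions for $x=w$, and the general case follows by directedness. The map $\kappa$ is finite-to-one because $v'\vee p$ is finite.

In place of amenability we use a system of almost invariant weights. Given functions $\omega_v\colon J(v)\to[1,\infty)$ and a finite non-empty $F\subseteq J(v)$, put
\[
N_v(F)=\|\omega_v1_F\|_2,\qquad a_{v,F}=\frac{\omega_v1_F}{N_v(F)},\qquad \epsilon_v(F)=\frac{(1+|F|)^{1/2}}{N_v(F)}.
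\]

\begin{lemma}\label{lem:weights}
The functions $\omega_v$ can be chosen so that the following hold.
\begin{enumerate}[\upshape(W1)]
\item For each $v$ and $\delta>0$, only finitely many $F$ satisfy $\epsilon_v(F)\ge\delta$.
\item For each pair $v\le v'$ there is $L$ such that $\|a_{v,B\cup\kappa F'}-\kappa_*a_{v',F'}\|\le L\epsilon_{v'}(F')$ whenever $B\subseteq J(v,v')$ and $\kappa$ is injective on $F'$.
\item For each compact $K\subseteq G$ there is $L$ such that $\|g_*a_{g^{-1}v,g^{-1}F}-a_{v,F}\|\le L\epsilon_v(F)$ for all $g\in K$ and all $v,F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the pairs $(v,p)$ with $p\in J(v)$, and also the pairs $v_n\le v_n'$. Choose compact symmetric sets $K_n\subseteq G$ whose interiors increase to $G$. Form a metric graph on the pairs $(v,p)$ and one base point. Its edges of length $n\ge1$ join the base point to the $n$th pair, join $(v,p)$ to $(gv,gp)$ for $g\in K_n$, and join $(v_n',p')$ to $(v_n,\kappa p')$. Each point meets only finitely many edges of any given length, so balls are finite. Let $\omega_v(p)$ be the distance from $(v,p)$ to the base point.

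If $m$ elements of $J(v)$ have weight at most $R$, then $N_v(F)^2\ge R^2(|F|-m)$. Hence $\epsilon_v(F)^2\le R^{-2}+(m+1)N_v(F)^{-2}$. Since $N_v(F)$ is below any given bound for only finitely many $F$, we obtain (W1).

The functions $\omega_v\circ\kappa-\omega_{v'}$ and $\omega_{g^{-1}v}\circ g^{-1}-\omega_v$ are bounded, the latter uniformly for $g\in K$. So before normalisation, the two vectors in (W2) differ by at most a constant times $(1+|F'|)^{1/2}$, and similarly in (W3). Now use $\big\|\xi/\|\xi\|-\eta/\|\eta\|\big\|\le2\|\xi-\eta\|/\|\xi\|$.
\end{proof}

We fix such weights for the rest of the paper.

\section{The Toeplitz algebra in equivariant $KK$-theory}\label{sec:toeplitz}

In this section we prove the following result, which replaces the appeal to the Baum--Connes conjecture in \cite{BSTW}.

\begin{thm}\label{thm:toeplitz}
The homomorphism $\phi\colon c_0(P)\to\TT$ given by $\delta_v\mapsto q_v$ is invertible in $KK^G$.
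\end{thm}

We construct a path of representations in Section~\ref{subsec:path}, and turn it into a homotopy of Kasparov modules in Section~\ref{subsec:operator}.

\subsection{A path of representations}\label{subsec:path}

A \emph{block} is a triple $(v,F,w)$ with $v\in P$, $F\subseteq J(v)$ finite, and $w\in\bigvee_vF$. Each pair $(v,F)$ belongs to only finitely many blocks. Define graded equivariant Hilbert modules over $c_0(P)$ and $\TT$ by
\[
\FF=\bigoplus_{(v,F,w)}\Lambda_F\otimes\C\delta_w,\qquad
\EE=\FF\otimes_\phi\TT=\bigoplus_{(v,F,w)}\Lambda_F\otimes q_w\TT .
\]
The projection onto the summand of any one block is compact.

Operators on $\EE$ are determined by their actions on the fibres $\EE_x=\EE\otimes_{\rho_x}\ell^2(x)$. The fibre of $q_w\TT$ is $\C\delta_w$ if $w\in x$, and is zero otherwise. If $x$ contains $v$ and $F$, then it contains exactly one member of $\bigvee_vF$. Hence
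\[
\EE_x=\bigoplus_{v\in x}\EE_{v,x},\qquad \EE_{v,x}=\bigoplus_{F\subseteq J(v,x)\text{ finite}}\Lambda_F .
\]
Let $W$ have an orthonormal basis $\xi_0,\xi_1,\xi_2$, of which only $\xi_2$ is odd. We identify $\EE_{v,x}$ with the graded tensor product of copies of $W$ indexed by $J(v,x)$, with reference vector $\xi_0$. The basis vector of $\Lambda_F$ labelled by $Y\subseteq F$ has $p$th factor $\xi_0$ if $p\notin F$, $\xi_1$ if $p\in F\setminus Y$, and $\xi_2$ if $p\in Y$.

Fix $v\le v'$ and $B\subseteq J(v,v')$. Given a block $(v',F',w')$, put $F=B\sqcup\kappa F'$, and let $w$ be the member of $\bigvee_vF$ below $w'$. Consider the isometry
\[
\kappa_*\otimes t_{ww'}\colon\Lambda_{F'}\otimes q_{w'}\TT\to\Lambda_F\otimes q_w\TT
\]
into the summand of $(v,F,w)$. By (J3), $w'$ is the join of $v'$ and $\kappa F'$ in $[v,w']$, so $w'\in v'\vee w$. Also $F'$ is determined by $F$ and $w'$. Thus only finitely many blocks are sent to a given block. Their images are orthogonal, because distinct members of $v'\vee w$ have no common upper bound. These isometries therefore assemble to an adjointable partial isometry $R^B_{vv'}$ on $\EE$, which we set to zero on blocks not beginning with $v'$.

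For $s\in[0,\pi/2]$ put
\[
T^s_{vv'}=\sum_{B\subseteq J(v,v')}(\cos s)^{|B|}(\sin s)^{\ell(v,v')-|B|}R^B_{vv'} .
\]

\begin{lemma}\label{lem:path}
There are equivariant representations $\pi_s$ of $\TT$ on $\EE$ with $\pi_s(t_{vv'})=T^s_{vv'}$, and $s\mapsto\pi_s(b)$ is norm continuous for each $b\in\TT$.
\end{lemma}

\begin{proof}
Put $\eta_s=(\cos s)\xi_1+(\sin s)\xi_0$. On $\EE_x$ the operator $T^s_{vv'}$ is zero if $v'\notin x$. Otherwise it is the isometry
\[
\EE_{v',x}\to\EE_{v,x},\qquad\zeta\mapsto\eta_s^{\otimes J(v,v')}\otimes\kappa_*\zeta,
\]
where we use the decomposition in (J3). All the relations of Lemma~\ref{lem:universal} except the last now follow from (J3).

For $w\in x$, the range projection of $T^s_{vw}$ on $\EE_{v,x}$ projects the factors indexed by $J(v,w)$ onto $\C\eta_s$ and leaves the other factors alone. If $w,w'\in x$, then exactly one $z\in w\vee w'$ lies in $x$, and the last relation follows from (J1). If $w$ or $w'$ is not in $x$, both sides of that relation vanish. Equivariance and continuity are clear on the generators.
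\end{proof}

\subsection{The operator}\label{subsec:operator}

Let $D$ be the odd self-adjoint operator, on $\FF$ or on $\EE$, that acts on the block $(v,F,w)$ by $c(a_{v,F})$ if $F\ne\emptyset$, and by zero if $F=\emptyset$.

\begin{lemma}\label{lem:homotopy}
The triples $(\EE,\pi_s,D)$ form a homotopy of equivariant Kasparov modules.
\end{lemma}

\begin{proof}
The operator $\pi_s(q_v)$ is the projection onto the blocks beginning with $v$. So $(1-D^2)\pi_s(q_v)$ is the projection onto the single block $(v,\emptyset,v)$, and is compact.

On a block $(v',F',w')$ with $F'\ne\emptyset$ we have
\[
[D,R^B_{vv'}]=c\big(a_{v,B\cup\kappa F'}-\kappa_*a_{v',F'}\big)R^B_{vv'} .
\]
Distinct blocks have orthogonal images under this commutator. By (W2) and (W1), its norm on a block tends to zero as the block leaves finite sets. Hence it is compact, and so is $[D,\pi_s(b)]$ for every $b\in\TT$.

Finally, $(g(D)-D)\pi_s(q_v)$ is block diagonal. By (W3) and (W1), the norms of its blocks tend to zero, uniformly for $g$ in compact sets. Each block is locally constant in $g$. So this operator is compact and depends continuously on $g$. The lemma follows, because sums of the $q_v$ form an approximate identity and $\pi_s$ is point-norm continuous in $s$.
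\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toeplitz}]
At $s=0$ only the term $B=J(v,v')$ survives, and for this term $w=w'$. The formula for $T^0_{vv'}$ then defines an operator on $\FF$. Since $\phi$ is injective, so is the map $T\mapsto T\otimes1$ from operators on $\FF$ to operators on $\EE$. Hence $\pi_0=\pi\otimes1$ for a representation $\pi$ of $\TT$ on $\FF$. The estimates in Lemma~\ref{lem:homotopy} show that $(\FF,\pi,D)$ defines a class $\psi\in KK^G(\TT,c_0(P))$, and
\[
[\phi]\circ\psi=[\EE,\pi_0,D]=[\EE,\pi_{\pi/2},D].
\]

At $s=\pi/2$ only the term $B=\emptyset$ survives. Write $\EE=\EE^0\oplus\EE^+$, where $\EE^0$ consists of the blocks with $F=\emptyset$. Both summands are invariant. We have $\EE^0=\bigoplus_vq_v\TT=\TT$, on which $\pi_{\pi/2}$ is left multiplication. So $\EE^0$ represents the identity.

On $\EE^+$ let $D'=\bigoplus c_F$. This is a $G$-invariant odd self-adjoint unitary commuting with $\pi_{\pi/2}(\TT)$. The vectors $a_{v,F}$ have positive entries, so $DD'+D'D\ge0$. Therefore $X_\lambda=(1-\lambda)D+\lambda D'$ satisfies $X_\lambda^2\ge1/2$ for $\lambda\in[0,1]$. Then $X_\lambda|X_\lambda|^{-1}$ is an operator homotopy from $D$ to the degenerate operator $D'$. Hence $[\phi]\circ\psi=1$.

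The class $\psi\circ[\phi]$ is represented by $(\FF,D)$, with $\delta_v$ acting as the projection onto the blocks beginning with $v$. The blocks with $F=\emptyset$ give the identity of $c_0(P)$. The others give zero, by the same homotopy to $D'$. Hence $\psi\circ[\phi]=1$.
\end{proof}

\section{The $K$-theory of boundary actions}\label{sec:main}

Let $U\subseteq P$ be a $G$-invariant set of row-finite vertices. Each $v\in U$ is the range of only finitely many cubes. So the cubes $C$ with $r(C)\in U$, with the maps $r,s$ and the lines $\det C$, form a span from $U$ to $P$. Let $\chi\in KK^G(c_0(U),c_0(P))$ be its class. By \eqref{eq:span}, it induces the map
\begin{equation}\label{eq:mu}
\mu=\sum_{[C]:\,r(C)\in U}(-1)^{\dim C}\theta_C,\qquad
\theta_C=\ind_{G_C}^{G_{s(C)}}\circ(\det C)_*\circ\res_{G_C}^{G_{r(C)}} .
\end{equation}
The character $\det C$ of $G_C$ is the sign of the permutation action on the atoms of $C$. The zero-dimensional cubes contribute the natural inclusion.

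\begin{thm}\label{thm:main}
Let a second countable locally compact group $G$ act on a cubical poset $P$, and let $U$ be a $G$-invariant set of row-finite vertices. Suppose that either
\begin{enumerate}[\upshape(i)]
\item every vertex in $U$ is regular; or
\item $P$ is finitely aligned, and every vertex lies on only finitely many edges.
\end{enumerate}
Then there is an exact triangle
\[
c_0(U)\xrightarrow{\ \chi\ }c_0(P)\longrightarrow\OO_U\longrightarrow c_0(U)[1]
\]
in $KK^G$. The sequence \eqref{eq:six}, with $\mu$ as in \eqref{eq:mu}, is exact for every separable $G$-$C^*$-algebra $A$ and for both crossed products. If we use the full crossed product, or if $G$ is exact, then \eqref{eq:six} is exact without {\upshape(i)} or {\upshape(ii)}.

If $P$ is finitely aligned, then $\OO_U$ may be replaced throughout by $C_0(\partial_UP)$. The map from $K_*(A\rtimes G_v)$ to $K_*(C_0(\partial_UP,A)\rtimes G)$ is then induced by $a\mapsto a\otimes1_{Z(v)}$.
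\end{thm}

\begin{coro}\label{cor:multitree}
Let $G$ act on any countable multitree $E$. Then \eqref{eq:six} is exact with
\[
P=E^0,\qquad U=E^0_{\rm reg},\qquad \OO_U=C^*(E),\qquad \mu=\id-\sum_{[e]:\,r(e)\in U}\theta_e .
\]
If $E$ is row-finite and finitely aligned with no sources, then $C^*(E)$ may be replaced by $C_0(\partial E)$. In particular, the conclusion of \cite[Theorem~4.8]{BSTW} holds without the amenability assumption.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) to Example~\ref{eg:cubical}(1). Suppose that $G$ is discrete and $A=\C$. Writing left multiplication on $C^*_r(G_{r(e)})$ in the basis given by a transversal for $G_{r(e)}/G_e$, we recover the homomorphism $\theta_e$ of \cite[Notation~4.6]{BSTW}.
\end{proof}

We prove Theorem~\ref{thm:main} through three propositions. The first identifies the inclusion $\II_U\to\TT$. The other two show that the extension \eqref{eq:ext} is admissible in cases (i) and (ii).

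\subsection{The inclusion of the ideal}

Define $\iota\colon c_0(U)\to\TT$ by $\iota(\delta_v)=\me_{vv}\otimes1_{\{v\}}$. Its image is a full invariant corner of $\II_U$, so $c_0(U)\to\II_U$ is invertible in $KK^G$.

\begin{prop}\label{prop:euler}
We have $[\iota]=[\phi]\circ\chi$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:koszul} with $I=U$ and $f_v=q_v$. Take $N_v=\{s(e):r(e)=v\}$ and $f_{v,n}=\me_{vv}\otimes1_{Z(n)}$. The first module in the lemma represents $[\iota]$. For $Y\subseteq N_v$ we have
\[
f_v\prod_{n\in Y}f_{v,n}=\sum_{z\in\bigvee_vY}t_{vz}t_{vz}^*,
\]
and $t_{vz}t_{vz}^*\TT\cong q_z\TT$. By Birkhoff's theorem, $(Y,z)\mapsto[v,z]$ is a bijection onto the cubes with range $v$, and $Y$ is the set of atoms of $[v,z]$. So the second module is $\bigoplus_C\det C\otimes q_{s(C)}\TT$, which represents $[\phi]\circ\chi$.
\end{proof}

\subsection{Regular vertices}\label{subsec:split}

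Let $\K=\KK(L^2G)$, with $G$ acting by conjugation by the left regular representation. We split the boundary extension by continuing a vertex randomly to the boundary, in a direction chosen using the weights.

\begin{prop}\label{prop:split}
If every vertex in $U$ is regular, then $\K\otimes\TT\to\K\otimes\OO_U$ has an equivariant completely positive contractive section.
\end{prop}

To prove this we need a dilation. Let $e=e_0$ be an edge with $s(e)\in U$. As long as $s(e_i)\in U$, choose $e_{i+1}$ uniformly among the straight continuations of $e_i$. By regularity these form a finite non-empty set. Stop if $s(e_i)\notin U$. This gives a probability space $(\Gamma_e,\nu_e)$ of finite or infinite sequences $\gamma=(e_0,e_1,\dots)$. Each of them determines a point
\[
x(\gamma)=\bigcup_i\dn s(e_i)\in\Omega\setminus U.
\]
Define equivariant Hilbert $c_0(U)$-modules, with the displayed fibres over $w\in U$, by
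\[
\HH=\bigoplus_{w\in U}\ell^2(\dn w),\qquad
\LL=\bigoplus_{w\in U}\ \bigoplus_{s(e)=w}\int_{\Gamma_e}^\oplus\ell^2(x(\gamma))\,d\nu_e(\gamma).
\]
Then $\II_U=\KK(\HH)$. Let $m$ be the representation of $\TT$ on $\HH$ by multipliers of $\II_U$. The representations $\rho_{x(\gamma)}$ give an equivariant representation $\rho$ of $\TT$ on $\LL$, which vanishes on $\II_U$.

For $v<w$, define a unit vector $b_{v,w}$ on the set of edges with source $w$ by
\[
b_{v,w}(e)=a_{v,M(v,w)}(p_v(e))\ \text{ if }r(e)\ge v,\qquad b_{v,w}(e)=0\ \text{ otherwise}.
\]
Put $b_{w,w}=0$. Define a contraction $V\colon\HH\to\LL$ on the fibre over $w$ by
\[
V\delta_v=\sum_{s(e)=w}b_{v,w}(e)\,1_{\Gamma_e}\otimes\delta_v .
\]

\begin{lemma}\label{lem:dilation}
Let $y\in\TT$. Then $V^*\rho(y)V-m(y)\in\II_U$, and $g\mapsto\rho(y)(g(V)-V)$ is a norm-continuous map into the compact operators.
\end{lemma}

\begin{proof}
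Since $w\in\bigvee_vM(v,w)$, the map $w\mapsto M(v,w)$ is finite-to-one on $\up v$. So (W1) gives $\epsilon_v(M(v,w))\to0$ as $w$ leaves finite subsets of $\up v$. All limits below are taken in this sense.

It suffices to prove the first assertion for $y=t(u,v;z)$. Both $V^*\rho(y)V$ and $m(y)$ vanish on the fibre over $w$ unless $w\ge u,v$. On such a fibre, $m(y)=1_{Z(z)}(w)\me_{uv}$ and $V^*\rho(y)V=\lambda(w)\me_{uv}$, where
\[
\lambda(w)=\sum_{s(e)=w}b_{u,w}(e)\,b_{v,w}(e)\,\nu_e\{\gamma:z\in x(\gamma)\}.
\]
We must show that $\lambda(w)-1_{Z(z)}(w)\to0$.

First let $w>z$. All the probabilities are then $1$, so $\lambda(w)=\langle b_{u,w},b_{v,w}\rangle$. By (J2) and (J3), $M(v,w)=B\sqcup\kappa M(z,w)$ for some $B\subseteq J(v,z)$. So (W2) gives $\|b_{v,w}-b_{z,w}\|\to0$. The same holds with $u$ in place of $v$, and hence $\lambda(w)\to1$.

Now let $w\not\ge z$, with $w>v$. Suppose that $b_{v,w}(e)\ne0$ and that $z\in x(\gamma)$ for some $\gamma\in\Gamma_e$. Then $z\le s(e_n)$ for some $n$. Since $z\not\le w$, the set $J(v,z)$ contains $p_v(e_i)$ for some $i\ge1$. The continuations are straight, so $p_v(e)<p_v(e_i)$ by (J2). Therefore $p_v(e)\in J(v,z)$. The Cauchy--Schwarz inequality now gives
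\[
\lambda(w)\le\frac{\|\omega_v1_{J(v,z)}\|_2}{N_v(M(v,w))}\longrightarrow0 .
\]

For the second assertion it suffices to take $y=q_v$. On the fibre over $w>v$, the operator $\rho(q_v)(g(V)-V)$ has rank at most one, and its norm is $\|g_*b_{g^{-1}v,g^{-1}w}-b_{v,w}\|$. By (W3) this tends to zero, uniformly for $g$ in compact sets. The operator vanishes on all other fibres, and on each fibre it is locally constant in $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Define $\widetilde V\colon L^2(G,\HH)\to L^2(G,\LL)$ by $(\widetilde V\zeta)(g)=g(V)\zeta(g)$. This is an adjointable contraction, and it is equivariant for the diagonal actions. Let $k\in\K$, $f\in C_c(G)$ and $y\in\TT$. By Lemma~\ref{lem:dilation}, the operator $(kf\otimes\rho(y))(\widetilde V-1\otimes V)$ is compact. The products $kf$ are dense in $\K$. So the equivariant completely positive contraction
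\[
\sigma(y)=\widetilde V^*(\id\otimes\rho)(y)\widetilde V,\qquad y\in\K\otimes\TT,
\]
agrees with $\id\otimes m$ modulo $\K\otimes\II_U$, again by Lemma~\ref{lem:dilation}. It also vanishes on $\K\otimes\II_U$.

Write $\dot y$ for the image of $y$ in $\K\otimes\OO_U$. The map $y\mapsto((\id\otimes m)(y),\dot y)$ embeds $\K\otimes\TT$ in $M(\K\otimes\II_U)\oplus(\K\otimes\OO_U)$. Its image contains each pair $(\sigma(y),\dot y)$, and $\dot y\mapsto(\sigma(y),\dot y)$ is the required section.
\end{proof}

\subsection{Locally finite posets}

In case (ii) we replace $G$ by a group that acts properly. We need the following consequence of Tu's groupoid version \cite{Tu} of the Higson--Kasparov theorem \cite{HK}. A function on $H\ltimes Y$ is \emph{locally proper} if it is proper on $\{(h,y):y,hy\in K\}$ for each compact $K\subseteq Y$.

\begin{lemma}\label{lem:tu}
Let a second countable locally compact group $H$ act on a second countable locally compact Hausdorff space $Y$. Suppose that $H\ltimes Y$ carries a continuous, locally proper, conditionally negative definite function. If a separable $H\ltimes Y$-algebra $N$ is zero in $KK^K$ for every compact subgroup $K\le H$, then it is zero in $KK^H$.
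\end{lemma}

\begin{proof}
By \cite[Proposition~3.8 and Section~9]{Tu}, the identity of $C_0(Y)$ in $KK^{H\ltimes Y}$ factors through a proper algebra. Tensoring with $N$ over $Y$, we see that the identity of $N$ in $KK^H$ factors through a proper $H$-algebra $\BB$. By \cite[Sections~4 and~7]{MN}, $KK^H(\BB,N)=0$ whenever $\BB$ is proper and $N$ vanishes on restriction to all compact subgroups.
\end{proof}

For a compact group, an extension with separable nuclear quotient is admissible: average a section given by the Choi--Effros theorem. Applying Lemma~\ref{lem:tu} to the cone of the comparison map in the definition of admissibility, we obtain the following. Under the hypotheses of the lemma, every extension of separable commutative $H\ltimes Y$-algebras is admissible in $KK^H$.

\begin{prop}\label{prop:locfin}
If $P$ is finitely aligned and every vertex lies on only finitely many edges, then the extensions \eqref{eq:ext} are admissible for every $G$-invariant $U\subseteq P$.
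\end{prop}

\begin{proof}
We use the commutative extension. It is a direct sum of extensions induced from the stabilisers of the connected components of $P$, so we may assume that $P$ is connected. Let $H$ be the closure of the image of $G$ in $\operatorname{Aut}(P)$. It is second countable and locally compact, has compact open vertex stabilisers, and preserves $U$. It suffices to prove admissibility in $KK^H$, and so to verify the hypothesis of Lemma~\ref{lem:tu} for $Y=\Omega$.

For $u,v\in x\in\Omega$ put $d_x(u,v)=\ell(u,z)+\ell(v,z)$, where $z$ is the member of $u\vee v$ in $x$. Given finitely many vertices in $x$, choose an upper bound $w\in x$ for them. For $u\le w$ let $Q(u)$ be the set of $n\in[u,w]$ for which $[n,w]$ has exactly one atom. The dual of Birkhoff's theorem gives $|Q(u)|=\ell(u,w)$, and \eqref{eq:align} gives $Q(u)\cap Q(v)=Q(z)$. Hence $d_x(u,v)=|Q(u)\mathbin\triangle Q(v)|$. So $d_x$ is a conditionally negative definite kernel on $x$.

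Enumerate $P$, and let $\beta(x)$ be the first element of $x$. The function
\[
(h,x)\mapsto d_{hx}\big(\beta(hx),h\beta(x)\big)
\]
is locally constant and conditionally negative definite on $H\ltimes\Omega$. It is locally proper, because $\beta$ takes finitely many values on compact sets, $d_x$ dominates the graph distance, and $H$ acts properly on the locally finite graph $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:split} or Proposition~\ref{prop:locfin}, the extension $\II_U\to\TT\to\OO_U$ is admissible, and so gives an exact triangle. Replace $\II_U$ by $c_0(U)$, and use Theorem~\ref{thm:toeplitz} to replace $\TT$ by $c_0(P)$. By Proposition~\ref{prop:euler} the first map becomes $\chi$. Applying $K_*((A\otimes-)\rtimes G)$ gives \eqref{eq:six}.

For the full crossed product, or for exact $G$, the functor $(A\otimes-)\rtimes G$ preserves this extension of AF algebras. So there is a six-term sequence without admissibility, and Theorem~\ref{thm:toeplitz} and Proposition~\ref{prop:euler} identify its terms as before.

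If $P$ is finitely aligned, we use the Morita equivalence \eqref{eq:ext}. It carries $[\phi]$ to the class of $\bigoplus_vC(Z(v))$, which gives the last assertion.
\end{proof}

\subsection{Examples}

\begin{eg}
Let $H$ be any countable group, $L\le H$ a subgroup of finite index, and $\varphi\colon L\to H$ an injective homomorphism. The associated HNN extension $G$ acts on its directed Bass--Serre tree $E$, which is row-finite with no sources. Corollary~\ref{cor:multitree} computes $K_*(C_0(\partial E)\rtimes_rG)$, up to extension, from the kernel and cokernel of $\id-\varphi_*\circ\res^H_L$ on $K_*(C^*_r(H))$. The theorem of \cite{BSTW} applies only when $H$ is amenable.
\end{eg}

\begin{eg}
Thompson's group $F$ acts freely on Farley's infinite-dimensional CAT(0) cube complex $P$ \cite{Farley}, which we order by expansion. There is one orbit of vertices with $n$ leaves for each $n\ge1$. Such a vertex is the range of $\binom nk$ cubes of dimension $k$, whose sources have $n+k$ leaves. Every vertex is regular, since splitting a newly created leaf is a straight continuation. With $U=P$ and $A=\C$, the map $\mu$ is the endomorphism $t^n\mapsto(t-t^2)^n$ of $t\Z[t]$. Hence $K_1(C_0(\partial_PP)\rtimes_rF)=0$, while $K_0$ is the free abelian group $t\,\Z[t-t^2]$.
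\end{eg}

\section{Group actions on undirected cube complexes}\label{sec:roller}

The dual graph of a locally finite nonsingular undirected tree is a finitely aligned multitree with the same boundary \cite[Proposition~5.3]{BSTW}. So Corollary~\ref{cor:multitree} applies to every action on such a tree. In higher dimensions we argue differently, in the spirit of Pimsner's Toeplitz extension for trees \cite{Pim86}.

Let $X$ be a locally finite CAT(0) cube complex, of any dimension. Suppose that $G$ acts \emph{without inversions}, meaning that no element interchanges the two sides of a hyperplane. We can then label the half-spaces $h^+,h^-$ invariantly. The Roller compactification $\overline X$ is the closure of $X^0$ in $\prod_h\{h^+,h^-\}$, and the Roller boundary is the compact space $\partial X=\overline X\setminus X^0$.

Let $\Sc$ be the $G$-set of finite sets of pairwise crossing hyperplanes. It includes the empty set, whose stabiliser is $G$. For a vertex $v$ and $\sigma\in\Sc$, write $\sigma_v^\pm=\{h\in\sigma:v\in h^\pm\}$. Consider the triples $y=(v,\sigma,\tau)$ in which every hyperplane of $\sigma\in\Sc$ is adjacent to $v$, and $\sigma_v^-\subseteq\tau\subseteq\sigma$. They form a span from $X^0$ to $\Sc$, with
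\[
r(y)=v,\qquad s(y)=\tau,\qquad L_y=\det\big(\sigma_v^-\cup(\sigma\setminus\tau)\big).
\]
Let $\chi_X$ be its class, and let $\mu_X$ be the map it induces by \eqref{eq:span}.

\begin{thm}\label{thm:roller}
Let $G$ act without inversions on a locally finite CAT(0) cube complex $X$. There is an exact triangle $c_0(X^0)\xrightarrow{\chi_X}c_0(\Sc)\to C(\partial X)\to c_0(X^0)[1]$ in $KK^G$. Hence, for every $A$ and both crossed products, there is a six-term exact sequence
\[
\cdots\to\bigoplus_{[v]\in G\backslash X^0}K_i(A\rtimes G_v)\xrightarrow{\mu_X}\bigoplus_{[\sigma]\in G\backslash\Sc}K_i(A\rtimes G_\sigma)\to K_i(C(\partial X,A)\rtimes G)\to\cdots .
\]
\end{thm}

\begin{proof}
Let $H$ be the closure of the image of $G$ in $\operatorname{Aut}(X)$. It suffices to construct the triangle in $KK^H$. For any vertex $o$, the function $g\mapsto d(o,go)$ on $H$, formed with the edge metric, is proper and conditionally negative definite. So Lemma~\ref{lem:tu} applies with $Y$ a point. In particular, the extension $c_0(X^0)\to C(\overline X)\to C(\partial X)$ is admissible. Moreover, a morphism in $KK^H$ is invertible once it is invertible over every compact subgroup.

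Let $f_h\in C(\overline X)$ be the indicator function of $h^+$. Let $f_h^v$ be that of the side of $h$ not containing the vertex $v$. Put $f_\sigma=\prod_{h\in\sigma}f_h$ and $f_\sigma^v=\prod_{h\in\sigma}f^v_h$. Then
\begin{equation}\label{eq:rebase}
f_\sigma=f^v_{\sigma_v^-}\prod_{h\in\sigma_v^+}(1-f_h^v),\qquad
f^v_\sigma=f_{\sigma_v^-}\prod_{h\in\sigma_v^+}(1-f_h).
\end{equation}
Let $\Phi\in KK^H(c_0(\Sc),C(\overline X))$ be the class of $\bigoplus_\sigma f_\sigma C(\overline X)$. We claim that $\Phi$ is invertible.

A compact subgroup $K\le H$ has finite orbits, so it preserves a cube. It preserves the orientation, so it fixes a vertex $o$ of that cube. Orient the hyperplanes away from $o$. By Example~\ref{eg:cubical}(2) this makes $X^0$ a finitely aligned cubical poset. Its space $\Omega$ is $\overline X$, with a point corresponding to the set of vertices between it and $o$. For $\sigma\in\Sc$, the support of $f^o_\sigma$ is $Z(w)$, where $w$ is the vertex of that support closest to $o$. The map $\sigma\mapsto w$ is a bijection $\Sc\to X^0$. Its inverse sends $w$ to the set of adjacent hyperplanes separating $w$ from $o$. So by Theorem~\ref{thm:toeplitz}, the class $\Phi^o$ of $\bigoplus_\sigma f^o_\sigma C(\overline X)$ is invertible in $KK^K$.

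By Lemma~\ref{lem:koszul} and the first formula in \eqref{eq:rebase}, $\Phi=\Phi^o\circ M$ in $KK^K$. Here $M$ is the class of the span that sends $\sigma$ to the sets $\sigma_o^-\cup Y$, for $Y\subseteq\sigma_o^+$, with lines $\det Y$. The terms with $Y=\sigma_o^+$ give a class $M_0$ with $M_0^2=1$, and the other terms strictly decrease $|\sigma|$. So $M=M_0(1+N)$, where $N$ is nilpotent on each summand of $c_0(\Sc)=\bigoplus_nc_0(\{\sigma:|\sigma|=n\})$. This direct sum is a coproduct in $KK^K$. Hence $\sum_k(-N)^k$, defined on each summand separately, is an inverse for $1+N$. This proves the claim.

It remains to show that the inclusion $c_0(X^0)\to C(\overline X)$ has class $\Phi\circ\chi_X$. We have $1_{\{v\}}=\prod_h(1-f^v_h)$, the product being over the hyperplanes adjacent to $v$. For a set $\sigma$ of such hyperplanes, $f^v_\sigma=0$ unless $\sigma\in\Sc$. By Lemma~\ref{lem:koszul}, the inclusion is represented by $\bigoplus_{v,\sigma}\det\sigma\otimes f^v_\sigma C(\overline X)$. Apply the lemma again, using the second formula in \eqref{eq:rebase}. This gives
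\[
\bigoplus_{(v,\sigma,\tau)}\det\sigma\otimes\det(\tau\setminus\sigma_v^-)\otimes f_\tau C(\overline X).
\]
The square of a determinant line is even and canonically trivial. So the line in this sum is equivariantly isomorphic to $L_{(v,\sigma,\tau)}$, and the module represents $\Phi\circ\chi_X$.
\end{proof}

\begin{eg}
Let $G=A_\Gamma$ be the right-angled Artin group of a finite graph $\Gamma$, and let $X$ be the universal cover of its Salvetti complex. There is one vertex orbit, with trivial stabiliser. The orbits in $\Sc$ correspond to the cliques $\tau$ of $\Gamma$, and have stabilisers $A_{\operatorname{lk}\tau}$. Each generator labels two edges at a vertex, one of each orientation, so the contributions to any non-empty $\tau$ cancel. Thus $\mu_X(1)=n[1]\in K_0(C^*_r(G))$, where $n=\sum_\tau(-1)^{|\tau|}$ is the Euler characteristic of $G$. Therefore
\[
K_0(C(\partial X)\rtimes_rG)\cong\frac{K_0(C^*_r(G))}{\Z\,n[1]}\oplus\bigoplus_{\tau\ne\emptyset}K_0(C^*_r(A_{\operatorname{lk}\tau})).
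\]
The group $K_1$ is $\bigoplus_\tau K_1(C^*_r(A_{\operatorname{lk}\tau}))$, with an extra summand $\Z$ when $n=0$.
\end{eg}

\section{Failure of the sequence without regularity}\label{sec:counter}

In this section we show that Theorem~\ref{thm:main} becomes false if conditions (i) and (ii) are simply deleted.

\begin{thm}\label{thm:counter}
There are a finitely generated group $G$, acting with finite stabilisers on a finitely aligned cubical poset $P$, and a $G$-invariant set $U$ of row-finite vertices, for which the natural map
\[
\bigoplus_{[v]\in G\backslash P}K_0(C^*(G_v))\to K_0(C_0(\partial_UP)\rtimes_rG)
\]
is not surjective. Since $K_1(C^*(G_v))=0$ for every $v$, the reduced sequence \eqref{eq:six} is not exact.
\end{thm}

\begin{proof}
Osajda \cite{Osajda} proved the following. Take finite connected graphs of bounded degree, with girth tending to infinity and diameter bounded by a constant times the girth. Then a subsequence embeds isometrically in the Cayley graph of some finitely generated group $G$. Apply this to the Ramanujan graphs of \cite{LPS}, and let $S$ be the finite symmetric generating set. We obtain $d\ge3$ and finite sets $X_n\subseteq G$ whose induced graphs are connected and $d$-regular, with girth tending to infinity. Every eigenvalue of these graphs other than $d$ is at most $\lambda=2\sqrt{d-1}<d$.

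Let $P$ consist of the non-empty subsets of the translates $gX_n$, as in Example~\ref{eg:cubical}(3). The stabilisers are finite. We identify $\Omega$ with the space of non-empty $x\subseteq G$ all of whose non-empty finite subsets lie in $P$. Let $P_0\subseteq P$ and $\Omega_0\subseteq\Omega$ consist of the sets that induce forests. Then $P_0$ is again a finitely aligned cubical poset, and the closed set $\Omega_0$ is its associated space.

A set containing a cycle lies in only finitely many translates $gX_n$, because the girths tend to infinity. So the points of $\Omega\setminus\Omega_0$ are row-finite vertices. Let $U$ consist of those that are not themselves translates of any $X_n$. Then
\[
\partial_UP=\Omega_0\sqcup\{gX_n:g\in G,\ n\ge1\}.
\]

Put $\Delta=\sum_{s\in S}1_{Z(\{1,s\})}u_s\in C_0(\partial_UP)\rtimes_rG$, where $Z(F)=\emptyset$ for $F\notin P$. The regular representation at $x$ acts on $\ell^2G$ by $f\delta_g=f(g^{-1}x)\delta_g$ and $u_s\delta_g=\delta_{gs^{-1}}$. It sends $\Delta$ to the adjacency operator of the graph induced on $x$, extended by zero. A forest of degree at most $d$ has adjacency operator of norm at most $\lambda$. Hence the spectrum of $\Delta$ lies in $[-d,\lambda]\cup\{d\}$, and the spectral projection $p$ at $d$ belongs to $C_0(\partial_UP)\rtimes_rG$. Its image in $C_0(\Omega_0)\rtimes_rG$ is zero. The regular representation $\varrho_n$ at $X_n$ takes values in the compact operators, and $\varrho_n(p)$ has rank one.

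Let $j_F\colon C^*(G_F)\to C_0(\partial_UP)\rtimes_rG$ be the map $u_g\mapsto1_{Z(F)}u_g$. Suppose that $[p]=\sum_F(j_F)_*(y_F)$, a finite sum over orbit representatives. On restriction to $\Omega_0$, the class $[p]$ and the terms with $F\notin P_0$ vanish. Theorem~\ref{thm:toeplitz}, applied to $P_0$, then shows that $y_F=0$ for all $F\in P_0$. Each of the finitely many remaining sets $F$ contains a cycle, so $\varrho_n\circ j_F=0$ for large $n$. Thus $(\varrho_n)_*[p]=0$ for large $n$. This contradicts the fact that $\varrho_n(p)$ has rank one.
\end{proof}

\begin{remark}
In this example the vertices outside $U$ need not be row-finite. We have not decided whether regularity can be omitted from Theorem~\ref{thm:main} when every vertex of $P$ is row-finite, but some vertex is the source of infinitely many edges. This question does not affect Corollary~\ref{cor:multitree}.
\end{remark}

\begin{thebibliography}{99}
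\bibitem{BGH} J. Brodzki, E. Guentner and N. Higson, \emph{A differential complex for CAT(0) cubical spaces}, Adv. Math. \textbf{347} (2019).
\bibitem{BO} N. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.
\bibitem{BSTW} N. Brownlowe, J. Spielberg, A. Thomas and V. Wu, \emph{Group actions on multitrees and the $K$-theory of their crossed products}, arXiv:2311.05285.
\bibitem{CEL} J. Cuntz, S. Echterhoff and X. Li, \emph{On the $K$-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013).
\bibitem{DT} A. Dor-On and I. Thompson, \emph{The Hao--Ng isomorphism theorem for reduced crossed products}, arXiv:2505.00587.
\bibitem{EM} H. Emerson and R. Meyer, \emph{Euler characteristics and Gysin sequences for group actions on boundaries}, Math. Ann. \textbf{334} (2006).
\bibitem{Farley} D. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology \textbf{42} (2003).
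\bibitem{Fletcher} J. Fletcher, \emph{Iterating the Cuntz--Nica--Pimsner construction for compactly aligned product systems}, arXiv:1706.08626.
\bibitem{HK} N. Higson and G. Kasparov, \emph{$E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space}, Invent. Math. \textbf{144} (2001).
\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, \emph{Counterexamples to the Baum--Connes conjecture}, Geom. Funct. Anal. \textbf{12} (2002).
\bibitem{JV} P. Julg and A. Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984).
\bibitem{Katsoulis} E. Katsoulis, \emph{$C^*$-envelopes and the Hao--Ng isomorphism for discrete groups}, Int. Math. Res. Not. (2017).
\bibitem{Katsura} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004).
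\bibitem{LM} X. Li and A. Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.
\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988).
\bibitem{MN} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).
\bibitem{MS} A. Miller and B. Steinberg, \emph{Homology and $K$-theory for self-similar actions of groups and groupoids}, arXiv:2409.02359.
\bibitem{MuS} M. Mukohara and Y. Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.
\bibitem{MR} A. Mundey and A. Rennie, \emph{A Cuntz--Pimsner model for the $C^*$-algebra of a graph of groups}, J. Math. Anal. Appl. \textbf{496} (2021).
\bibitem{Osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020).
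\bibitem{Pim86} M. Pimsner, \emph{$KK$-groups of crossed products by groups acting on trees}, Invent. Math. \textbf{86} (1986).
\bibitem{Pim97} M. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Fields Inst. Commun. \textbf{12} (1997).
\bibitem{Sageev} M. Sageev, \emph{CAT(0) cube complexes and groups}, IAS/Park City Math. Ser. \textbf{21} (2014).
\bibitem{Thomsen} K. Thomsen, \emph{Equivariant $KK$-theory and $C^*$-extensions}, $K$-Theory \textbf{19} (2000).
\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999).
\end{thebibliography}

\end{document}
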